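\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cl}{\operatorname{cl}}
\DeclareMathOperator{\Deg}{Deg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Prescribed cutoff and the Myers constant on graphs with exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a locally finite graph satisfies $CD(K,n)$ with $K>0$ away from an exception set. We show that every vertex lies within resistance distance $\pi\sqrt{(n+3\log n+30)/K}$ of the closure of this set. Neither the vertex degree nor the curvature on the exception set needs to be bounded. We also obtain the Riemannian bound $\pi\sqrt{(n-1)/K}$, up to an error which vanishes with the length of the edges. This constant is optimal for every $n\geq 2$, and the estimate is new even without exceptions.
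\end{abstract}

\section{Introduction}

Myers' diameter bound $\pi\sqrt{(n-1)/K}$ was extended by Bakry and Ledoux \cite{BL96} to diffusions satisfying the curvature dimension condition $CD(K,n)$. On graphs there is no chain rule, and the best bound we are aware of is $\pi\sqrt{n/K}$ for the resistance metric. It is due to Liu, M\"unch and Peyerimhoff \cite{LMP18} (see \cite{HY24} for a refinement involving the degree, \cite{KLMP23} for other curvature notions, and \cite{MR19} for Kato conditions).

Less is known if the curvature bound may fail on a set $W$. By the perpetual cutoff method, which originates in \cite{MW17}, M\"unch \cite[Theorem~6.1]{Mun18} proved
\begin{equation}\label{eq:Muench}
d(\cdot,W)\leq \frac{2D}K+1
\end{equation}
for graphs with degree at most $D$ satisfying $CD(K,\infty)$ on $V\setminus W$. He asked for an extension to finite dimension. Gradient estimates with exceptions under the stronger condition $CDE'(K,n)$ were later given by Y.~Liu \cite{Liu}. Under $CD(K,n)$, the available distance bound is
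\begin{equation}\label{eq:LMPR}
\sigma(\cdot,W)\leq R_\sigma+18.2\,e^{2K_0/K}\sqrt{\frac n{K+K_0}}
\end{equation}
from \cite{LMPR19}, for an intrinsic metric $\sigma$ with jump size $R_\sigma$. It requires $CD(-K_0,n)$ on $W$, completeness, and a vertex measure bounded away from zero.

We answer M\"unch's question for the distance bounds. Assume only $CD(K,n)$ on $V\setminus W$. Let $\rho$ be the resistance distance and $\cl(W)$ the set $W$ together with its neighbors. Theorem~\ref{thm:distance} gives
\begin{equation}\label{eq:A}
\rho(\cdot,\cl(W))\leq \pi\sqrt{\frac{n+3\log n+30}K}.
\end{equation}
This improves \eqref{eq:LMPR} for all $n\geq1$ and all $K_0$. For bounded degree it yields
\[
d(\cdot,W)\leq \pi\sqrt{\frac{D(n+3\log n+30)}{2K}}+1,
\]
so the ratio $D/K$ from \eqref{eq:Muench} now appears under a square root. The same theorem contains a bound which recovers \eqref{eq:Muench} for $n=\infty$ and is strictly smaller for each finite $n$.

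Next, let $R$ be the supremum of the resistance lengths of the edges. Theorem~\ref{thm:sharp} gives
\begin{equation}\label{eq:B}
\rho(\cdot,\cl(W))\leq \pi\sqrt{\frac{n-1}K}+\frac{C_n}{\sqrt K}\big(R\sqrt K\big)^{1/36}.
\end{equation}
Without exceptions the same bound holds for the diameter, and for small $R\sqrt K$ it is below those of \cite{LMP18,HY24}. Theorem~\ref{thm:example} shows for all $n\geq 2$ that the first term in \eqref{eq:B} cannot be lowered. In particular, the factor $\pi$ in \eqref{eq:A} is optimal. We do not know whether the error term in \eqref{eq:B} can be dropped.

The dimension has to control how fast the cutoff threshold rises. In \cite{Mun18}, the threshold is read off from the solution. In Section~\ref{sec:cutoff} we prescribe it in advance instead, and in Section~\ref{sec:estimates} we show that the heat never catches up with a threshold rising slightly faster than in the model space. Sections~\ref{sec:distance} and~\ref{sec:sharp} contain the distance bounds, and Section~\ref{sec:discussion} describes what is left open.

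\section{Setup and notation}

A \emph{graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric weight $w:V^2\to[0,\infty)$ vanishing on the diagonal, and a measure $m:V\to(0,\infty)$. Put $q(x,y):=w(x,y)/m(x)$ and $\Deg(x):=\sum_yq(x,y)$, and let $x\sim y$ mean $w(x,y)>0$. All graphs are connected and locally finite. The combinatorial distance is $d$, and $\cl(S):=\{x:d(x,S)\leq1\}$. Let
\begin{align*}
\Delta f(x)&:=\sum_yq(x,y)(f(y)-f(x)),\\
\Gamma(f,g)(x)&:=\frac12\sum_yq(x,y)(f(y)-f(x))(g(y)-g(x)),
\end{align*}
$\Gamma f:=\Gamma(f,f)$ and $\Gamma_2f:=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$. By Cauchy--Schwarz, $(\Delta f)^2\leq2\Deg\cdot\Gamma f$. Following \cite{BE85,Sch99,LY10}, the condition $CD(K,n)$ holds at $x$ if
\begin{equation}\label{eq:CD}
\Gamma_2f(x)\geq K\Gamma f(x)+\frac1n(\Delta f(x))^2\qquad\text{for all }f:V\to\R.
\end{equation}
We take $K>0$ and $n\in[1,\infty]$.

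The \emph{resistance distance} from $x$ to a set $A\neq\emptyset$ is
\[
\rho(x,A):=\sup\{f(x): f\text{ finitely supported},\ f|_A=0,\ \Gamma f\leq1\}.
\]
Suppose $G$ is complete in the sense of \cite{HL17}, so that there are finitely supported $0\leq\eta_j\leq 1$ with $\eta_j\to1$ and $\|\Gamma\eta_j\|_\infty\to0$. Then the support condition can be omitted, since one can truncate $f$ and use $\sqrt{\Gamma(\eta_jf)}\leq\sqrt{\Gamma f}+\|f\|_\infty\sqrt{\Gamma\eta_j}$. In this case $\rho(x,\{y\})$ is the metric of \cite{LMP18}. Moreover, testing with $(\sigma(x,A)-\sigma(x,\cdot))_+$ shows $\sigma(x,A)\leq\rho(x,A)$ for every intrinsic metric, that is, whenever $\Gamma\sigma(x,\cdot)\leq1$. Likewise, $\Deg\leq D$ implies
\begin{equation}\label{eq:drho}
d(x,A)\leq\sqrt{D/2}\;\rho(x,A).
\end{equation}
The \emph{mesh} of $G$ is
\[
R:=\sup\{f(y)-f(x):x\sim y,\ \Gamma f\leq1\}\leq\sup_{x\sim y}\sqrt{\frac2{q(x,y)\vee q(y,x)}}.
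\]
For unweighted graphs with $m=1$ we have $R\leq\sqrt2$.

Our hypothesis will be
\begin{equation}\tag{H}\label{H}
\emptyset\neq A\subset V,\quad\text{and $CD(K,n)$ holds on }\cl(V\setminus A).
\end{equation}
If $CD(K,n)$ holds outside $W\neq\emptyset$, we can take $A=\cl(W)$. If it holds everywhere, we can take a single vertex and obtain diameter bounds. Replacing $m$ by $Km$ turns the curvature bound into $1$, divides $\Deg$ by $K$, and multiplies $\rho$ and $R$ by $\sqrt K$. We therefore assume $K=1$ in the next two sections and in the proofs of the upper bounds.

\section{Cutoff with prescribed threshold}\label{sec:cutoff}

Assume \eqref{H} and fix a finite set $\Omega\subset V\setminus A$. Let $\cC$ be the set of non-negative functions vanishing outside $\Omega$. As in \cite{Mun18}, each $u\in\cC$ satisfies the inequality in \eqref{eq:CD} at \emph{every} vertex. Indeed, outside $\cl(\Omega)$ we have $\Gamma u=\Delta u=0$ and $2\Gamma_2u=\Delta\Gamma u\geq0$.

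Let $f\in\cC$ and let $b:[0,\infty)\to(0,\infty)$ be smooth. We define $u_t\in\cC$ by
\[
u_0=f,\qquad\partial_t^+u_t=(\Delta u_t-b(t))1_{\Omega_t},\qquad\Omega_t:=\{u_t>0\},
\]
where $\partial_t^+$ is the right derivative. In other words, we solve a linear ODE until some value reaches zero, freeze this value, and continue. This happens at most $\#\Omega$ times, so $u$ is continuous and piecewise smooth in $t$. The equation is a discrete relative of the oxygen consumption problem \cite{CG72}. Put
\[
c(t):=\int_0^tb,\qquad U_t:=u_t+c(t),\qquad k_t:=\partial_t^+U_t,\qquad\Box:=\partial_t^+-\Delta .
\]
Thus $U$ solves the heat equation above the threshold $c$. More precisely,
\begin{align*}
&k=\Delta u\quad\text{and}\quad\Box U=\Box k=0&&\text{on }\Omega_t,\\
&k=b\quad\text{and}\quad U=c&&\text{on }V\setminus\Omega_t.
\end{align*}
We call $b$ \emph{admissible} for $f$ on $[0,T]$ if $\Delta u_t\leq b(t)$ on $V$ for all $t\leq T$. If no interval is mentioned, this is required for all $T$.

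\begin{lemma}\label{lem:max}
Let $H:[0,T]\times V\to\R$ be $C^1$ in $t$ between the times at which $\Omega_t$ changes, and let $H(\cdot,z)$ be continuous as long as $z\in\Omega_t$. Suppose $\Box H\leq0$ on $\Omega_t$, and suppose $H\leq h$ for a constant $h$ both at time $0$ and on $V\setminus\Omega_t$. Then $H\leq h$.
\end{lemma}
\begin{proof}
While $\Omega_t$ is constant, this is the parabolic maximum principle on a finite set. When $\Omega_t$ changes, the bound persists on the remaining vertices by continuity, and it holds on the others by assumption.
\end{proof}

\begin{lemma}\label{lem:Bochner}
If $b$ is admissible on $[0,T]$, then on $[0,T]\times V$,
\[
\Box\Gamma u\leq-2\Gamma u-\frac2n(\Delta u)^2\qquad\text{and}\qquad\Gamma u_t\leq e^{-2t}\|\Gamma f\|_\infty.
\]
\end{lemma}
\begin{proof}
The function $p:=k-\Delta u$ is non-negative and $pu=0$. Hence
\[
(u(y)-u(z))(p(y)-p(z))=-u(y)p(z)-u(z)p(y)\leq0,
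\]
and so $\Box\Gamma u=-2\Gamma_2u+2\Gamma(u,p)\leq-2\Gamma_2u$. This gives the first claim. The second follows from the maximum principle on the finite set $\cl(\Omega)$, outside of which $\Gamma u=0$.
\end{proof}

\section{Gradient and Laplacian estimates}\label{sec:estimates}

One half of the dimensional gradient estimate \cite[Lemma~2.3]{LMP18} survives the cutoff unchanged.

\begin{proposition}\label{prop:lower}
If $b$ is admissible, then $k_-=(\Delta u)_-$ and
\[
e^{2t}\,\Gamma u_t+\frac{e^{2t}-1}n(\Delta u_t)_-^2\leq\|\Gamma f\|_\infty.
\]
\end{proposition}
\begin{proof}
Outside $\Omega_t$, both $k$ and $\Delta u$ are non-negative, and the estimate holds by Lemma~\ref{lem:Bochner}. On $\Omega_t$ we have $\Box k_-^2\leq0$ by convexity. So the left hand side $H$ satisfies $\Box H\leq\frac2ne^{2t}(k_-^2-k^2)\leq0$ there, and Lemma~\ref{lem:max} applies.
\end{proof}

The other half, an upper bound for $\Delta u$, is exactly the question of admissibility. The argument above does not give it, because $k=b$ outside $\Omega_t$ although $\Gamma u$ need not vanish there. The next theorem is the main step of the paper.

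\begin{theorem}\label{thm:admissible}
Let $44\leq n<\infty$ and $N:=\sqrt{n+6\log n+20}$. Let $f\in\cC$ with $\|\Gamma f\|_\infty<1$. For all sufficiently small $t_0>0$, the rate
\[
b(t):=\frac N{\sqrt{e^{2(t+t_0)}-1}}
\]
is admissible for $f$.
\end{theorem}

\begin{proof}
We put $\eps:=4/n$. Since $n\geq44$,
\begin{equation}\label{eq:numbers}
\eps N^2\leq8\qquad\text{and}\qquad\frac9{2n}\log\frac n4\leq\frac14.
\end{equation}
Define $\vt=\vt_t\in(0,\pi/2)$ by $\cos\vt=e^{-t-t_0}$. Then $\dot\vt=\cot\vt$, $b=N\cot\vt$ and $c=N(\vt-\vt_0)$. We measure the height above the threshold and the gap in the admissibility condition by
\[
Y:=\frac{Nu}{\sin\vt\cos\vt}\qquad\text{and}\qquad\Theta:=N^2\Big(1-\frac{\Delta u}b\Big).
\]
Choose $t_0$ so small that on $V$,
\begin{equation}\label{eq:initial}
\frac{\Gamma f}{\cos^2\vt_0}+\frac{\tan^2\vt_0}n(\Delta f)^2\leq1\qquad\text{and}\qquad\Theta_0\geq14.
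\end{equation}
By Lemma~\ref{lem:Bochner}, $\Gamma u\leq\cos^2\vt$ as long as $b$ is admissible.

\medskip
\emph{Step 1. If $b$ is admissible on $[0,T]$ and $Y_T(z)\geq8$, then $\Theta_T(z)\geq14$.}

Let $U_*:=U_T(z)$, $b_*:=b(T)$ and $r:=\tan\vt/\tan\vt_T\in(0,1]$. Then $b_*=rb$ and $\dot r=r/\sin^2\vt$. By \eqref{eq:numbers}, $u_T(z)\geq\eps N\sin\vt_T\cos\vt_T$. Moreover $\cos\vt_T\geq r\cos\vt$, and $\vt_T-\vt\geq\sin(\vt_T-\vt)=(1-r)\sin\vt_T\cos\vt$. Therefore
\begin{equation}\label{eq:gap}
U_*-c=u_T(z)+N(\vt_T-\vt)\geq N(1-r+\eps r)\sin\vt_T\cos\vt.
\end{equation}
We introduce three functions of $t\in[0,T]$, the first two through $r$:
\begin{gather*}
a(r):=1-\frac2n\int_0^r\frac{2-s}{(1-s+\eps s)^2}\,ds,\qquad
B(r):=\frac{N^2}n\int_0^r2s\,a(s)\,ds,\\
\gamma:=\frac{N^2}n\cdot\frac{r(2-r)}{(U_*-c)^2}.
\end{gather*}
As $\int_0^1(1-s+\eps s)^{-2}ds=1/\eps$, we have $0\leq a\leq1$ and hence $0\leq B\leq N^2r^2/n$. Using \eqref{eq:gap} for the first inequality, the time derivatives satisfy
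\begin{equation}\label{eq:odes}
\frac{\dot a}{\cos^2\vt}+2\gamma\leq0,\qquad\dot B=\frac{2a\,b_*^2}{n\cos^2\vt},\qquad\dot\gamma\geq0.
\end{equation}
We apply Lemma~\ref{lem:max} to
\[
H:=\frac{a\,\Gamma u}{\cos^2\vt}+B\Big(\frac{2k}{b_*}-1\Big)-\gamma\,(U_*-U)_+^2.
\]
The last term pays for the event that the random walk from $z$ meets the threshold, as in the H\'ajek--R\'enyi maximal inequality.

The function $s\mapsto(U_*-s)_+^2$ has a $2$-Lipschitz derivative, so $\Box(U_*-U)_+^2\geq-2\Gamma u$ on $\Omega_t$. By Lemma~\ref{lem:Bochner} and \eqref{eq:odes}, we get on $\Omega_t$
\[
\Box H\leq\Big(\frac{\dot a}{\cos^2\vt}+2\gamma\Big)\Gamma u-\frac{2a}{n\cos^2\vt}(k-b_*)^2\leq0.
\]
Outside $\Omega_t$ we have $k=b_*/r$ and $U=c$, so
\[
H\leq1+\frac{N^2r^2}n\cdot\frac{2-r}r-\frac{N^2}nr(2-r)=1.
\]
On $\Omega_0$ at time $0$, we have $B(2k/b_*-1)\leq Bk^2/b_*^2\leq\tan^2\vt_0\,(\Delta f)^2/n$, so $H\leq1$ by \eqref{eq:initial}. Thus $H\leq1$ everywhere. At $(T,z)$ this gives
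\begin{equation}\label{eq:end}
B(1)\Big(1-\frac{2\Theta_T(z)}{N^2}\Big)\leq1.
\end{equation}
By Fubini, $B(1)=N^2(1-J)/n$ with
\[
J=\frac2n\int_0^1\frac{(1-s^2)(2-s)}{(1-s+\eps s)^2}\,ds
\leq\frac9{2n}\cdot\frac{\log(1/\eps)-(1-\eps)}{(1-\eps)^2}\leq\frac9{2n}\log\frac n4.
\]
Here we used $(1+s)(2-s)\leq9/4$, and then $2\eps\log(1/\eps)\leq2/e\leq1-\eps$. By \eqref{eq:numbers}, $J\leq1/4$. So \eqref{eq:end} yields
\[
N^2-2\Theta_T(z)\leq\frac n{1-J}\leq n+\frac43nJ\leq n+6\log\frac n4\leq N^2-28,
\]
which completes Step 1.

\medskip
\emph{Step 2. The function $Z:=\Theta-\frac54(Y\wedge11)$ is positive at all times.}

We have $Z_0>0$ by \eqref{eq:initial}, and $Z=N^2$ outside the finite set $\cl(\Omega)$. If the claim fails, there is a first time $T>0$ and a vertex $z$ with $Z_T(z)=0$. Then $b$ is admissible on $[0,T]$. Since $\Theta_T(z)\leq55/4<14$, Step 1 shows $Y_T(z)<8$.

We compute the left derivative of $Z$ at $(T,z)$. Let $\Omega'$ be the set $\Omega_t$ for $t$ slightly less than $T$, and put $\widetilde\Theta:=\Theta1_{\Omega'}$. At time $T$ we have $\partial_t^-u=-b\widetilde\Theta/N^2$. Since $Y=0$ outside $\Omega'$, we also have $\widetilde\Theta\geq\frac54(Y\wedge11)$ on $V$, and $\widetilde\Theta=\Theta=\frac54Y$ at $z$. Write $\lambda:=1/\sin^2\vt=-\dot b/b$. Then at $(T,z)$,
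\begin{align*}
\partial_t^-\Theta&=\Delta\widetilde\Theta-\lambda(N^2-\Theta),&\Delta Y&=\lambda(N^2-\Theta),\\
\partial_t^-Y&=-\lambda(\Theta+Y\cos2\vt)\leq-\lambda(\Theta-Y),&\Gamma Y&\leq\lambda N^2.
\end{align*}
For $y\sim z$ and $s:=Y(y)-Y(z)$, we have $(Y(y)\wedge11)-Y(z)\geq s-(s-3)_+\geq s-s^2/12$. Hence $\Delta\widetilde\Theta\geq\frac54(\Delta Y-\Gamma Y/6)$ at $z$, and
\[
\frac{\partial_t^-Z}\lambda\geq\frac54\Big(\frac56N^2-\Theta\Big)-(N^2-\Theta)+\frac54(\Theta-Y)=\frac{N^2}{24}>0.
\]
This is impossible at a first zero. So $Z>0$, and in particular $\Theta>0$, which is admissibility.
\end{proof}

\section{Distance bounds}\label{sec:distance}

As in \cite{LMP18,Mun18}, distances are now estimated by following the flow until it becomes constant.

\begin{theorem}\label{thm:distance}
Assume \eqref{H} and let $x\in V$.
\begin{enumerate}[(i)]
\item If $n<\infty$, then
\[
\rho(x,A)\leq\pi\sqrt{\frac{n+3\log n+30}K}.
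\]
\item If $\Deg\leq D$ and $A=\cl(W)$, then
\[
d(x,W)\leq\frac DK+\sqrt{\frac{Dn}{2K}}\arctan\sqrt{\frac{2\Deg(x)}{Kn}}+1.
\]
For $n=\infty$, the middle term is to be read as $\sqrt{D\Deg(x)}/K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K=1$. After taking positive parts and scaling, it suffices to bound $f(x)$ for finite $\Omega\subset V\setminus A$ and $f\in\cC$ with $\|\Gamma f\|_\infty<1$. Let $b$ be admissible. Then $\Gamma u_t\to0$ and $u_t|_A=0$, so $u_t(x)\to0$ by connectedness. Proposition~\ref{prop:lower} and $(\Delta u)^2\leq2\Deg\cdot\Gamma u$ give
\[
k_t(x)\geq-\Big(\frac{e^{2t}}{2\Deg(x)}+\frac{e^{2t}-1}n\Big)^{-1/2}.
\]
The right hand side is the function integrated in \cite{HY24}. Since $\partial_t^+u=k-b$, we obtain
\begin{equation}\label{eq:master}
f(x)\leq\int_0^\infty b(t)\,dt+\sqrt n\arctan\sqrt{\frac{2\Deg(x)}n}.
\end{equation}

For (i), note that $CD(1,n)$ implies $CD(1,n\vee44)$. We take $b$ and $N$ from Theorem~\ref{thm:admissible} for the dimension $n\vee44$. Then \eqref{eq:master} gives $f(x)\leq\frac\pi2(N+\sqrt n)$. If $n\geq44$, then
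\[
\tfrac14(N+\sqrt n)^2\leq\tfrac12(N^2+n)=n+3\log n+10.
\]
If $n<44$, then $N^2<87$ and $\frac14(N+\sqrt n)^2\leq\frac13N^2+n\leq n+29$.

For (ii), take $b(t):=\sqrt{2D}\,e^{-t}$. At time $0$, and as long as $b$ is admissible, Lemma~\ref{lem:Bochner} gives the strict inequality $\Delta u_t\leq\sqrt{2D\,\Gamma u_t}<b(t)$. By continuity, $b$ is admissible forever. The claim follows from \eqref{eq:master}, \eqref{eq:drho} and $d(x,W)\leq d(x,\cl(W))+1$.
\end{proof}

To compare (i) with \eqref{eq:LMPR}, observe that $\sigma(\cdot,W)\leq R_\sigma+\rho(\cdot,\cl(W))$ on complete graphs. The bound in (i) is at most $\pi\sqrt{31n/K}<17.5\sqrt{n/K}$, whereas the last term of \eqref{eq:LMPR} is at least $18.2\sqrt{n/K}$.

\section{The optimal constant}\label{sec:sharp}

To pass from $n$ to $n-1$, we start with a function realizing the distance and construct a competitor. We run the flow on the sine of this function, for a time which depends on the vertex. Sines of Lipschitz functions are also the test functions of \cite{BL96}. The time profile goes back to Ollivier \cite[Section~7.2]{Oll09}, see also Kuwada \cite{Kuw13}.

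\begin{theorem}\label{thm:sharp}
For every $n\in(1,\infty)$ there is $C_n<\infty$ such that \eqref{H} implies
\[
\sqrt K\,\rho(x,A)\leq\pi\sqrt{n-1}+C_n\big(R\sqrt K\big)^{1/36}\qquad\text{for all }x\in V.
\]
\end{theorem}

\begin{proof}
Let $K=1$, and let $\Omega\subset V\setminus A$ be finite with $x\in\Omega$. By compactness there is $f\in\cC$ maximizing $L:=f(x)$ subject to $\Gamma f\leq1$. After truncation, $0\leq f\leq L$. We have to bound $L$, and may assume $L\geq\pi\sqrt{n-1}$. Put
\[
\delta:=R^{1/36},\qquad\tau:=\delta^6,\qquad\text{so that }R=\tau^6.
\]
The constants in $O(\cdot)$, and small constants $c_0>0$, depend only on $n$. By Theorem~\ref{thm:distance} we have $L=O(1)$, so we may also assume that $\delta$ is small in terms of $n$. Set
\[
g:=f-\frac L2,\qquad\omega:=\frac\pi{L+\delta},\qquad\nu:=\frac\pi{L-\delta}.
\]
Let $s(\theta):=\cos^2(\nu\theta)$ for $|\nu\theta|\leq\pi/2$ and $s(\theta):=0$ otherwise. Then $s'$ is Lipschitz and $(s')^2=4\nu^2s(1-s)$. We will prove that
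\[
\kappa:=(1+\omega^2)s-n\nu^2(1-s)
\]
satisfies
\begin{equation}\label{eq:goal}
\int_{-L/2}^{L/2}\kappa\leq O(\delta).
\end{equation}
Twice this integral is
\[
(1+\omega^2)(L-\delta)-n\nu^2(L+\delta)=L-\frac{(n-1)\pi^2}L+O(\delta).
\]
So \eqref{eq:goal} implies $L\leq\pi\sqrt{n-1}+O(\delta)$, which is the theorem.

\medskip
\emph{Step 1. Estimates along the flow.}

Let $v_0:=\sin(\omega g)/\omega$ and $\ell:=\sin(\omega L/2)/\omega$. Then $v_0+\ell\in\cC$. All difference quotients of the sine have modulus less than one, and $\Omega$ is finite, so $\|\Gamma v_0\|_\infty<1$. We start the flow at $v_0+\ell$, with the rate of Theorem~\ref{thm:admissible} for the dimension $n\vee44$, and put $v_t:=U_t-\ell$. By $k\leq b$ and Proposition~\ref{prop:lower},
\begin{equation}\label{eq:apriori}
\Gamma v_t\leq1,\qquad2t\,k_t^2\leq N^2,\qquad|v_t-v_{t'}|\leq N\sqrt{2|t-t'|}.
\end{equation}
In particular, $v_t$ changes by at most $R$ along an edge. So does $g$, whence $\sqrt{\Gamma v_0}\leq\cos(\omega g)+\omega R$ and $\Gamma v_0+\omega^2v_0^2\leq1+O(R)$.

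From now on let $t\leq2\tau$. The function $k-\Delta v\geq0$ is supported where $v=c-\ell<0$. Thus Lemma~\ref{lem:Bochner} gives
\[
\Box(\Gamma v+\omega^2v^2)\leq2\omega^2v\,(k-\Delta v)\leq0\qquad\text{on }V.
\]
Outside $\cl(\Omega)$ we have $\Gamma v+\omega^2v^2=\omega^2(c-\ell)^2\leq1$. The maximum principle yields
\begin{equation}\label{eq:H0}
\Gamma v+\omega^2v^2\leq1+O(R)\qquad\text{on }V.
\end{equation}

Away from the threshold we can improve this. Let
\[
H:=\big(1+2(1+\omega^2)t\big)\Gamma v+\omega^2v^2+\frac{2t}nk^2,\qquad\Phi:=\exp\Big(\frac{2t}\tau-\frac U{\sqrt\tau}\Big).
\]
On $\Omega_t$ we have $\Box v^2=-2\Gamma v$ and $\Box k^2\leq0$, so $\Box H\leq0$ by Lemma~\ref{lem:Bochner}. Since $R\leq\sqrt\tau$ and $e^{-y}\leq1-y+y^2$ for $|y|\leq1$, we also have $\Box\Phi\geq\frac2\tau\Phi(1-\Gamma U)\geq0$ on $\Omega_t$. Outside $\Omega_t$, \eqref{eq:apriori} gives $H=O(1)$ and $\Phi\geq e^{-2N}$. Lemma~\ref{lem:max}, applied to $H$ minus a large multiple of $\Phi$, shows $H\leq1+O(R)+O(\Phi)$.

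Where $s(g)>0$ we have $f\geq\delta/2$, hence $U_0\geq\frac\delta2\cos(\omega L/2)\geq c_0\delta^2$. By \eqref{eq:apriori}, $\Phi=O(e^{-c_0/\delta})$ there. Consequently,
\begin{equation}\label{eq:H1}
H\leq1+O(\tau^{3/2})\qquad\text{on }\{s(g)>0\}.
\end{equation}

\medskip
\emph{Step 2. Running the flow for a vertex dependent time.}

To gain regularity in time, let $\eta:=\tau^3$ and
\[
\bar v_t:=\frac1\eta\int_t^{t+\eta}v_{t'}\,dt',\qquad\bar k_t:=\partial_t\bar v_t=\frac{v_{t+\eta}-v_t}\eta=O(\eta^{-1/2}).
\]
Define $t_z:=\tau s(g(z))$ and $F(z):=\bar v_{t_z}(z)$. Fix $z$, and abbreviate $s=s(g(z))$, $s'=s'(g(z))$, $\bar v=\bar v_{t_z}$ and $\bar k=\bar k_{t_z}(z)$. For $y\sim z$,
\[
t_y-t_z=\tau\,(s'+O(R))\,(g(y)-g(z))=O(\tau R).
\]
For $t$ between $t_y$ and $t_z$, \eqref{eq:apriori} gives $\bar k_t(y)-\bar k=O\big((R+\sqrt{\tau R})/\eta\big)=O(\sqrt\tau)$. Therefore
\begin{align*}
F(y)-F(z)&=\bar v(y)-\bar v(z)+\int_{t_z}^{t_y}\bar k_t(y)\,dt\\
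&=\bar v(y)-\bar v(z)+\big(\tau s'\bar k+O(\tau^{3/2})\big)(g(y)-g(z)).
\end{align*}
By Minkowski's inequality and $\Gamma g\leq1$, we obtain at $z$
\[
\sqrt{\Gamma F}\leq\sqrt{\Gamma\bar v}+\tau|s'\bar k|+O(\tau^{3/2}).
\]
We now average over $[t_z,t_z+\eta]$ the estimate \eqref{eq:H1} if $s>0$, and \eqref{eq:H0} if $s=0$. By Jensen's inequality, at $z$,
\[
\big(1+2(1+\omega^2)\tau s\big)\Gamma\bar v+\frac{2\tau s}n\bar k^2\leq1-\omega^2F^2+O(\tau^{3/2}).
\]
By Cauchy--Schwarz and $(s')^2=4\nu^2s(1-s)$, the quantity $(\sqrt{\Gamma\bar v}+\tau|s'\bar k|)^2$ is at most the left hand side multiplied by
\[
\frac1{1+2(1+\omega^2)\tau s}+2n\nu^2\tau(1-s)=1-2\tau\kappa(g(z))+O(\tau^2).
\]
As $z$ was arbitrary,
\begin{equation}\label{eq:GammaF}
\Gamma F\leq(1-\omega^2F^2)\big(1-2\tau\kappa(g)\big)+O(\tau^{3/2})\qquad\text{on }V.
\end{equation}
In particular, $F$ changes by $O(R)$ along edges.

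\medskip
\emph{Step 3. The competitor.}

We have $1-\omega|v_0|\geq1-\cos(\omega\delta/2)$, and $F=v_0+O(\delta^3)$ by \eqref{eq:apriori}. So $v_0$ and $F$ take values in an interval $\{r:1-\omega|r|\geq c_0\delta^2\}$. On this interval let
\[
\alpha(r):=\frac{\arcsin(\omega r)}\omega,\qquad\xi(r):=\int_0^{\alpha(r)}(1+\tau\kappa).
\]
Then $1\leq\alpha'=(1-\omega^2r^2)^{-1/2}=O(\delta^{-1})$ and $\xi''=O(\delta^{-3})$ almost everywhere. Hence $\alpha(F)=g+O(\delta^2)$, and \eqref{eq:GammaF} gives
\begin{align*}
\Gamma\xi(F)&\leq\big(\xi'(F)+O(R\delta^{-3})\big)^2\,\Gamma F\\
&\leq\big(1+\tau\kappa(g)+O(\tau\delta^2)\big)^2\big(1-2\tau\kappa(g)+O(\tau^{3/2}\delta^{-2})\big)\leq1+O(\tau\delta).
\end{align*}
At $x$ and on $V\setminus\Omega$ we have $g=\pm L/2$ and $t_z=0$. There $F=v_0+O(\sqrt\eta)$, so $\alpha(F)=\pm L/2+O(\tau\delta^2)$. Moreover $\xi(F)$ is equal to a constant $\xi_0$ on $V\setminus\Omega$. Thus $(\xi(F)-\xi_0)_+\in\cC$, and the maximality of $L$ implies
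\[
L+\tau\int_{-L/2}^{L/2}\kappa+O(\tau\delta^2)=\xi(F(x))-\xi_0\leq L\,(1+O(\tau\delta)).
\]
This is \eqref{eq:goal}.
\end{proof}

The constant is approached by the birth-death chains of the Moran model, whose eigenfunctions are the Hahn polynomials \cite{KM62}. Curvature on general birth-death chains is characterized in \cite{HM17}; we give a direct computation.

\begin{theorem}\label{thm:example}
For every real $n\geq2$ there are weighted paths $G_M$ on $\{0,\dots,M\}$ satisfying $CD(n-1,n)$, with mesh at most $\sqrt{2/M}$, such that
\[
\lim_{M\to\infty}\rho(M,\cl(\{0\}))=\pi.
\]
\end{theorem}

\begin{proof}
Choose $w$ and $m$ recursively such that $q_\pm(x):=q(x,x\pm1)$ are
\[
q_+(x)=(M-x)\Big(x+\frac n2\Big),\qquad q_-(x)=x\Big(M-x+\frac n2\Big).
\]
Expanding the definition of $\Gamma_2$ gives the standard identity (cf.\ \cite{LY10})
\begin{align*}
4\Gamma_2f(x)={}&\sum_{y,z}q(x,y)q(y,z)\big(f(x)-2f(y)+f(z)\big)^2+2(\Delta f(x))^2\\
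&-\sum_yq(x,y)\big(\Deg(x)+\Deg(y)\big)(f(y)-f(x))^2.
\end{align*}
Write $q_\pm=q_\pm(x)$, $d_\pm:=f(x\pm1)-f(x)$ and $\beta:=2-4/n\geq0$. Whenever $x\pm1$ is a vertex, the formulas for the rates give
\[
4q_\mp(x\pm1)-\Deg(x)-\Deg(x\pm1)-2(n-1)=\beta(q_\mp-q_\pm).
\]
Keeping only the terms with $z=x$ in the first sum, we get at $x$
\begin{align*}
&4\Big(\Gamma_2f-(n-1)\Gamma f-\frac1n(\Delta f)^2\Big)\\
&\qquad\geq\beta\Big((q_--q_+)(q_+d_+^2-q_-d_-^2)+(q_+d_++q_-d_-)^2\Big)\\
&\qquad=\beta q_+q_-(d_++d_-)^2\geq0.
\end{align*}
So $CD(n-1,n)$ holds. Since $q_+(x)\geq M$ for $x<M$, the mesh is at most $\sqrt{2/M}$.

Let $f(0)=f(1)=0$ and $f(x+1)-f(x):=\sqrt{2/(\Deg(x)\vee\Deg(x+1))}$ for $1\leq x<M$. Then $\Gamma f\leq1$. As $\Deg(x)=2x(M-x)+nM/2$, Fatou's lemma gives
\[
\liminf_{M\to\infty}f(M)\geq\int_0^1\frac{dt}{\sqrt{t(1-t)}}=\pi.
\]
Theorem~\ref{thm:sharp} with $K=n-1$ gives the matching upper bound.
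\end{proof}

\section{Discussion and outlook}\label{sec:discussion}

For $n\geq2$, the supremum of $K\rho(x,A)^2/\pi^2$ under \eqref{H} lies between $n-1$ and $n+3\log n+30$, and it tends to $n-1$ if one restricts to graphs with $R\sqrt K\to0$. We conjecture that
\[
\rho(x,A)\leq\pi\sqrt{\frac{n-1}K}
\]
holds regardless of the mesh. We have not been able to prove this, even without exceptions.

Both error terms come from edges which have a small jump rate and are therefore long. The logarithm in Theorem~\ref{thm:admissible} accounts for the walk reaching the threshold in a single jump, and the mesh enters Theorem~\ref{thm:sharp} through the approximate chain rule. We have not tried to optimize the constant $30$ or the exponent $1/36$. An error linear in $R$ would be a natural next step. Finally, our examples concern the resistance distance, and the optimal constant for the combinatorial distance in finite dimension remains to be found.

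\end{document}
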